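\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}.}{\par\medskip}
\newenvironment{demo}{\par\medskip\noindent{\sc Proof}.}{\hfill$\square$\par\medskip}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Generic periodicity and hyperbolicity of the minimizing measures with rational rotation vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
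\maketitle

\begin{abstract}
We consider a time-periodic Tonelli Lagrangian on a closed manifold of any dimension. We prove that, after adding a $C^2$-generic potential, for every rational rotation vector:
\begin{itemize}
\item there is a single minimizing measure, and it is carried by finitely many periodic orbits;
\item these orbits are hyperbolic, so that the two Green bundles are transverse along them.
\end{itemize}
We deduce the shape of Mather's $\beta$-function at all the rational classes.
\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
Pour un lagrangien de Tonelli p\'eriodique en temps et un potentiel $C^2$-g\'en\'erique, chaque vecteur de rotation rationnel admet une unique mesure minimisante, port\'ee par un nombre fini d'orbites p\'eriodiques hyperboliques.

\medskip
\noindent Key words: minimizing measures, rotation vectors, Ma\~n\'e's conjecture, weak KAM theory, Green bundles.

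\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $\T=\R/\Z$ and $N=\T\times M$. We fix a Tonelli Lagrangian $L:\T\times TM\to\R$: it is $C^2$, superlinear, and has a positive definite Hessian in the fibers. We assume that its Hamiltonian satisfies $|\partial_tH|\le C(1+|H|)$. Then the Euler-Lagrange flow of $L+V$ is complete for every potential $V\in C^2(N)$.

We also fix smooth closed $1$-forms $\omega_1,\dots,\omega_b$ on $M$, with integer periods and independent cohomology classes. The main case is that of a basis of $H^1(M,\Z)$. The \emph{rotation vector} of an invariant probability measure $\mu$ is $\rho(\mu)=(\int\omega_i\,d\mu)_i\in\R^b$. Following J.~Mather \cite{Mat}, we call $\mu$ \emph{$h$-minimizing} if it has the least action among the invariant measures with rotation vector $h$. This least action is denoted by $\beta_V(h)$. A measure is \emph{periodic} if it is carried by finitely many periodic orbits.

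\medskip

When $M$ is the circle, Aubry-Mather theory shows that the ergodic $h$-minimizing measures are periodic exactly when $h$ is rational (see \cite{ALD,Mat}). In higher dimension the order of the circle is lost. Hedlund's example \cite{Hed} shows that several orbits may be needed to realize one rotation vector. In general, little is known about the supports. M.-C.~Arnaud proved in \cite{Arn}, for autonomous systems, that the number of zero Lyapunov exponents of an ergodic minimizing measure is twice the dimension of the intersection of the Green bundles, and that the support is $C^1$-regular almost everywhere when all the exponents vanish. One would like to know which of these behaviors is the typical one.

\medskip

The first question is whether a rational rotation vector still forces periodicity (see for example the introduction of \cite{Mas}). For a particular Lagrangian, it does not. Let $X$ be the vector field on $\T^b\times\mathbb S^3$ that rotates $\mathbb S^3\subset\mathbb C^2$ by an irrational fraction of a turn per unit time, and let $L=\frac12\|v-X\|^2$. The $0$-minimizing measures are the invariant measures of $X$. None of them is periodic in $\T\times TM$, and all their exponents vanish.

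R.~Ma\~n\'e \cite{Man} proposed to study such questions after adding a generic potential. His conjecture for a prescribed \emph{cohomology} class was recently proved in the $C^2$ topology by J.~Du, X.~Su and P.~Thieullen \cite{DST}. This does not settle the case of a prescribed rotation vector $h$. The cohomology classes dual to $h$ depend on the potential, and they could always lie among the exceptional ones. Moreover, closing an orbit changes its rotation vector. We prove:

\begin{thm}\label{main}
Let $h\in\Q^b$. There is an open and dense subset $\Oc_h$ of $C^2(\T\times M)$ such that, for every $V\in\Oc_h$, the Lagrangian $L+V$ has exactly one $h$-minimizing measure. Its support is the union of $\ell\le b+1$ hyperbolic periodic orbits, whose rotation vectors are affinely independent.
\end{thm}

\begin{cor}\label{cor}
For $V$ in a residual subset of $C^2(\T\times M)$, the following holds for every $h\in\Q^b$:
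\begin{itemize}
\item the two Green bundles are transverse along the support of the $h$-minimizing measure, and the time-one map has $d$ positive and $d$ negative Lyapunov exponents there;
\item the face of $\beta_V$ that contains $h$ in its relative interior is a simplex of dimension $\ell-1$ with rational vertices, and the subdifferential $\partial\beta_V(h)$ has dimension $b+1-\ell$.
\end{itemize}
\end{cor}

In particular, every rational extremal point of a generic $\beta$-function is a vertex and comes from a single periodic orbit. The case of the circle shows that rationality is needed in Theorem \ref{main}. Our potentials depend on time and are small in the $C^2$ topology only. We claim nothing about autonomous potentials or finer topologies.

\medskip

Here are the closest earlier results.
\begin{itemize}
\item For a prescribed cohomology class, A.~Figalli and L.~Rifford \cite{FR} closed Aubry sets under a regularity assumption. On surfaces, generic hyperbolicity is proved in \cite{CFR}, using the work of Arnaud, and generic periodicity in \cite{Co}. The general $C^2$ statement is in \cite{DST}. Its time-periodic version for measures is the case $b=0$ of Theorem \ref{main}; our proof does not use it.
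\item P.~Bernard and G.~Contreras \cite{BC} proved that, generically, every cohomology class has finitely many ergodic minimizing measures. G.~Contreras and R.~Iturriaga \cite{CI} proved that a minimizing periodic orbit can be made hyperbolic.
\item For subshifts of finite type, rational interior rotation vectors are realized by periodic orbits \cite{Zi}, and periodic orbits approach the constrained optimum \cite{GL}. These results do not say that the optimum is attained by periodic orbits.
\end{itemize}

The proof has two steps. First, a bounded number of perturbations produces closed curves with the required rational homology, whose excess of action is a large negative power of their complexity. This replaces the estimate of \cite{BQ}, which needs hyperbolicity. Then we choose such a family of curves optimally. Because an assignment problem always has an integral solution, no measure does better than this family, up to errors that are quadratic in the distance.

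In both steps, the errors are spread over a long time and absorbed by a $C^2$-small potential. This idea goes back to Pugh's closing lemma, and in variational form it is the closing principle of \cite{DST}. Our towers are inspired by \cite{BoC}. For Kantorovich duality in Mather theory, see \cite{BB}.

Section \ref{s2} contains the variational tools and the openness of the property. In Section \ref{s3} we state the two steps and deduce Theorem \ref{main} and Corollary \ref{cor}. The two steps are proved in Section \ref{s4}.

\section{Weak KAM theory and periodic minimizing measures}\label{s2}

\subsection{Weak KAM theory}

\begin{nota}
Curves $x$ in $M$ are absolutely continuous, and their graphs are drawn in $N$. The action of an arc for $L+V$ is $A_V(x)$. Its \emph{class} is $[x]=(\int_x dt,\int_x\omega_1,\dots,\int_x\omega_b)\in\R^{b+1}$. We put $\hat h=(1,h)$.

A \emph{closed curve} has an integer period. A \emph{cycle} is a finite family of closed curves, with repetitions allowed. Its action and its class, which lies in $\Z^{b+1}$, are the sums of those of its members. A \emph{shift} of $x$ is a curve $x(\cdot+j)$ with $j\in\Z$. A \emph{visit} to a subset of $M$ is an integer time at which the curve is in this subset; for cycles, visits are counted over one period of each member.

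Let $\Kc(V)$ be the set of $\xi\in\R^{b+1}$ such that $A_V(\gamma)\ge\xi\cdot[\gamma]$ for every closed curve $\gamma$. An invariant measure is \emph{$\xi$-minimizing} if its action is $\xi\cdot(1,\rho(\mu))$.
\end{nota}

We use the following classical facts (see \cite{Mat,Man,Be1}). In this section, the constants $C$ and $\Lambda$ are uniform for $\|V\|_{C^2}\le1$ and $\xi$ in a bounded set.
\begin{itemize}
\item[(F1)] We have $\beta_V(h)=\max_{\xi\in\Kc(V)}\xi\cdot\hat h$, and this is $1$-Lipschitz in $V$ for the uniform norm. The set $D_h(V)$ of maximizers is compact and convex, and is affinely isomorphic to $\partial\beta_V(h)$. For $c\in\R^b$, the largest $a$ such that $(a,c)\in\Kc(V)$ is continuous in $(V,c)$, and there is an $(a,c)$-minimizing measure.
\item[(F2)] An arc of duration in $[1,2]$ that minimizes $A_V-\xi\cdot[\,\cdot\,]$ with fixed ends is an orbit of speed at most $\Lambda-1$. The minimum is $C$-semi-concave in each end. The momenta of minimizers, with the sign reversed at the first end, are super-differentials.
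\item[(F3)] (Mather's crossing lemma.) Let $x,y$ be two orbits on $[t-1,t+1]$ of speed at most $\Lambda$. Suppose that no pair of arcs with exchanged ends has a smaller total value of $A_V-\xi\cdot[\,\cdot\,]$. Then their distance in $TM$ at time $t$ is at most $C\dist(x(t),y(t))$.
\end{itemize}

\begin{defin}
A \emph{sub-solution} for $(V,\xi)$ is a bounded function $u:N\to\R$, with $u(0,\cdot)$ continuous, such that every arc $x:[s,t]\to M$ has a non-negative \emph{excess}
$$e(x)=A_V(x)-\xi\cdot[x]+u(s,x(s))-u(t,x(t)).$$
The \emph{Aubry set} $\Ac(V,\xi)$ is the set of curves $\R\to M$ whose excess vanishes for all the sub-solutions. It is a compact, shift-invariant set of orbits, and it carries the $\xi$-minimizing measures.
\end{defin}

The excess is additive, and the excess of a cycle does not depend on $u$. For $\xi\in\Kc(V)$ and $z\in M$, let $\Phi_z(t,q)$ be the infimum of $A_V-\xi\cdot[\,\cdot\,]$ over the arcs of duration at least $1$ that join $(0,z)$ to $(t,q)$ in $N$. It is a sub-solution, and $\Phi_z(0,q)$ is $C$-Lipschitz in $(z,q)$. We call the average of $\Phi_z$ over $z\in M$ the \emph{canonical} sub-solution.

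\subsection{Curves with small excess}

\begin{lemma}\label{shadow}
Let $x,y$ have excess at most $\eta^2$ on $[-R,R]$, for the same sub-solution. Then
$$\max_{|t|\le R-4}\dist(x(t),y(t))\le C_R\Big(\eta+\min_{|t|\le R-4}\dist(x(t),y(t))\Big).$$
\end{lemma}

\begin{demo}
Let $|t|\le R-2$ and $s<t<s'$, with $t-s$ and $s'-t$ in $[1,2]$. We may assume that $\lambda=\eta+\dist(x(t),y(t))$ is small and positive. Join $x(s)$ to $x(t)$, and $x(t)$ to $x(s')$, by minimizers, and let $p_x^-$, $p_x^+$ be their momenta at time $t$. By (F2), in a chart and with $v=q-x(t)$,
$$p_x^+\cdot v-C|v|^2-\eta^2\le u(t,q)-u(t,x(t))\le p_x^-\cdot v+C|v|^2+\eta^2 .$$
The same holds for $y$. Testing these inequalities on a ball of radius $2\lambda$ shows first that $|p^+-p^-|\le C\lambda$ for each curve, and then that $|p_x^\pm-p_y^\pm|\le C\lambda$. Since the flow is Lipschitz, $x$ and $y$ are $C\lambda$-close at the times $s$ and $s'$. We conclude by iterating.
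\end{demo}

In particular, $x\mapsto x(t)$ is injective on an Aubry set. The next lemma is a variant of Bernard's semi-continuity theorem \cite{Be2}.

\begin{lemma}\label{usc}
Assume that $L$ has finitely many ergodic $\xi$-minimizing measures. Let $\|V_k\|_{C^2}\le1$, $\|V_k\|_\infty\to0$, $\xi_k\in\Kc(V_k)$ and $\xi_k\to\xi$. Let $x_k$ be curves whose excess on $[-k,k]$, for the canonical sub-solution $u_k$, tends to $0$. Then a subsequence of $(x_k)$ converges locally uniformly to a curve of $\Ac(0,\xi)$.
\end{lemma}

\begin{demo}
The excess of $x_k|_{[0,1]}$ for $\Phi_z$ is non-negative and $C$-Lipschitz in $z$, and its average tends to $0$. So it tends to $0$ uniformly in $z$. For $z=x_k(0)$ it is at least $\Phi_z(0,z)$. Hence there are closed curves $y_k$ with $y_k(0)=x_k(0)$ whose excess tends to $0$.

After extraction, $u_k(0,\cdot)$ converges uniformly, and $u=\limsup u_k$ is a sub-solution for $(0,\xi)$. Let $Y$ be the compact set of curves with zero excess for $u$. By Tonelli's theorem, any sequence of shifts of the $y_k$ has a subsequence converging to a curve of $Y$. By Lemma \ref{shadow}, we may assume that $x_k$ and $y_k$ have a common limit $y\in Y$.

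Suppose that $y$ has positive excess for another sub-solution $u'$, say on $[0,1]$. Put $w=(u-u')(0,\cdot)$. For $x\in Y$, the difference $w(x(j+1))-w(x(j))$ is the excess of $x|_{[j,j+1]}$ for $u'$. So $w(x(j))$ is non-decreasing. Its limit is the mean of $w$ for an ergodic $\xi$-minimizing measure, hence belongs to a finite set $\Xi$.

Choose $a\notin\Xi$ with $w(y(0))<a<w(y(1))$. By compactness there is an integer $n\ge1$ such that $w(x(n))>a$ whenever $x\in Y$ and $w(x(0))\ge a$. Therefore, for large $k$ and every $i$, the inequality $w(y_k(i))\ge a$ implies $w(y_k(i+n))\ge a$, and $w(y_k(j))\ge a-o(1)$ for $i\le j\le i+n$. Starting from $i=1$, we get $w(y_k(j))\ge a-o(1)$ for all $j\ge1$. This is impossible, since $y_k$ is closed and $w(y_k(0))\to w(y(0))<a$.
\end{demo}

\subsection{Hyperbolicity and stability}

\begin{defin}
We denote by $\Oc_h$ the set of potentials $V$ for which $L+V$ has hyperbolic periodic orbits $\gamma_1,\dots,\gamma_\ell$, with independent classes, such that for every $V'$ close to $V$:
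\begin{itemize}
\item the $h$-minimizing measure of $L+V'$ is unique, and its support is the union of the continuations of the $\gamma_i$;
\item $\dim D_h(V')=b+1-\ell$.
\end{itemize}
This set is open.
\end{defin}

\begin{prop}\label{open}
If $L+V$ has a periodic $h$-minimizing measure, then $V\in\overline{\Oc_h}$.
\end{prop}

\begin{demo}
Let $\xi\in D_h(V)$. The orbits of the measure have zero excess. By Carath\'eodory's theorem we can select some of them, $\gamma_1,\dots,\gamma_\ell$, with independent classes, of which $\hat h$ is a positive combination. Let $W\ge0$ be a small potential that vanishes exactly on their graphs, with a positive definite Hessian in $q$ there. Then $\Ac(V+W,\xi)$ consists of the shifts of the $\gamma_i$.

As in \cite{CI}, these orbits are hyperbolic for $L+V+W$. Indeed, the second variation along $\gamma_i$ is at least $c\int|\zeta|^2$, with $c>0$, for every compactly supported field $\zeta$. A multiplier of modulus one would give a non-zero quasi-periodic Jacobi field. Cutting it off near $\pm n$ gives fields with bounded second variation and unbounded $L^2$ norm, a contradiction.

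Let $V'$ be close to $V+W$, and let $\gamma_i'$ be the continuations. The equations $\xi'\cdot[\gamma_i]=A_{V'}(\gamma_i')$ define an affine space of dimension $b+1-\ell$ that passes close to $\xi$. Take $\xi'$ in it, close to $\xi$. Let $a$ be the largest number such that $\xi''=\xi'+(a,0)\in\Kc(V')$; it is small. By Lemma \ref{usc}, applied to $L+V+W$, the orbits of the $\xi''$-minimizing measures stay close to the $\gamma_i$ for all time. They are also close in $TM$, having bounded acceleration. By hyperbolicity they are among the $\gamma'_i$, and so $a=0$.

Thus $\xi'\in D_h(V')$, and the $h$-minimizing measures are carried by the $\gamma_i'$. The weights are determined by $h$. Finally, every element of $D_h(V')$ satisfies the $\ell$ equations above. So $V+W\in\Oc_h$.
\end{demo}

The following result is due to Bernard and Contreras \cite{BC}. We give a proof in our topology.

\begin{lemma}\label{finite}
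For $V$ in a residual subset of $C^2(N)$, every $\xi\in\Kc(V)$ has at most $b+1$ ergodic minimizing measures.
\end{lemma}

\begin{demo}
Suppose that there are $b+2$ of them. Their projections on $N$ are mutually singular. So for some $\varphi$ in a fixed countable dense subset of $C^2(N,\R^{b+1})$ and some rational $r>0$, the potential $V$ has the following property: there is $\xi\in\Kc(V)$, with $|\xi|\le1/r$, such that the set of the $\int\varphi\,d\mu$, for $\mu$ $\xi$-minimizing, contains a closed ball of radius $r$. This property is closed in $V$.

Assume that it holds for $V+a\cdot\varphi$, for all $a$ in a ball of $\R^{b+1}$. Let $z(a)$ be the center of the corresponding ball, and $c(a)\in\R^b$ the last $b$ coordinates of $\xi$. If $\mu$ and $\mu'$ are minimizing for $a$ and $a'$, then $(a-a')\cdot\int\varphi\,d(\mu-\mu')\le C|c(a)-c(a')|$. Choosing $\mu$ and $\mu'$ suitably, we get $r|a-a'|\le C|c(a)-c(a')|$ whenever $|z(a)-z(a')|\le r$. So a ball of $\R^{b+1}$ is a finite union of Lipschitz images of subsets of $\R^b$, which is absurd. Hence each of our countably many closed sets has empty interior.
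\end{demo}

\section{Rational rotation vectors and cycles}\label{s3}

In this section we fix $h\in\Q^b$ and state the two results that give the density of $\Oc_h$. Their proofs are in Section \ref{s4}.

\subsection{Reduction of the problem}

For a closed rational ball $\Bc\subset\R^{b+1}$ and rational vectors $h_0,\dots,h_l$, the set
\begin{equation}\label{closed}
\{V:\ \Bc\cap D_{h_0}(V)\cap\dots\cap D_{h_l}(V)\ne\emptyset\}
\end{equation}
is closed. Let $V_0$ satisfy the conclusion of Lemma \ref{finite}, and lie on the boundary of none of these sets and of no $\Oc_{h'}$, $h'\in\Q^b$. Such potentials form a residual set, so it is enough to prove that $V_0\in\overline{\Oc_h}$. We replace $L$ by $L+V_0$, so that $V_0=0$.

Convex combinations of sub-solutions show that $\Ac=\Ac(0,\xi)$ is the same for all $\xi$ in the relative interior of $D_h(0)$. We fix a rational ball $\Bc$ such that $\Bc\cap D_h(0)$ is a non-empty subset of this relative interior. The set $\Ac$ has finitely many minimal subsets, since each carries an ergodic minimizing measure. Let $P$ be the finite set of its periodic orbits. They need not be isolated in $\Ac$.

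Each $\gamma\in P$ is $\rho(\gamma)$-minimizing. By Proposition \ref{open} and the choice of $V_0$, we have $0\in\Oc_{\rho(\gamma)}$. So $\gamma$ is hyperbolic and its continuation stays $\rho(\gamma)$-minimizing. Moreover $0$ belongs to the set (\ref{closed}) defined by $\Bc$, $h$ and the $\rho(\gamma)$, hence to its interior.

Therefore we can fix a small tubular neighborhood $\Uc\subset N$ of the graphs of $P$, and an arbitrarily small $\varepsilon\in(0,1)$, with the following properties. If $\|V\|_{C^2}\le\varepsilon$ and $V=0$ near the graphs of $P$, then:
\begin{itemize}
\item[(P1)] there is $\xi_V\in\Bc\cap D_h(V)$ such that $\xi_V\cdot[\gamma]=A_0(\gamma)$ for all $\gamma\in P$;
\item[(P2)] every orbit of $L+V$ of speed at most $\Lambda$ whose graph stays in $\Uc$ belongs to $P$.
\end{itemize}

\begin{nota}
For such a $V$, we write $e_V$ for the excess associated with the canonical sub-solution for $(V,\xi_V)$. It vanishes on $P$.

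Let $\pi$ be a linear map on $\R^{b+1}$, with integer matrix, whose kernel is spanned by the classes of the orbits of $P$. The vector-valued form $\pi(dt,\omega_1,\dots,\omega_b)$ is cohomologous on $N$ to a form $\varpi$ that vanishes on $\Uc$. So $\pi[\Gamma]=\int_\Gamma\varpi$ for every cycle $\Gamma$.
\end{nota}

\subsection{A tower for the curves with small excess}

\begin{lemma}\label{tower}
Let $m\ge1$ be an integer. There are an open set $\Omega\subsetneq M$ not visited by $P$, a compact set $K\subset\Omega$, integers $R_0$ and $R\ge4(m+R_0+20)$, and $\kappa,\zeta>0$, with the following property. Let $V$ be as above with $\|V\|_\infty\le\zeta$, and let $e_V(x|_{[-R,R]})\le\kappa$. Then:
\begin{itemize}
\item[(T1)] if $x(0)\in\Omega$, then $x(j)\notin\Omega$ for $0<|j|\le m+10$;
\item[(T2)] either the graph of $x|_{[0,1]}$ is in $\Uc$, or $x(j)\in K$ for some $|j|\le R_0$.
\end{itemize}
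\end{lemma}

\begin{demo}
Put $m'=m+10$ and let $f$ be the time-one map. We identify $\Ac$ with its sets of initial conditions in $TM$ and in $M$.

For $\gamma\in P$, the action of $f$ on $W^u(\gamma)\setminus\gamma$ is proper and cocompact. Take a continuous compactly supported $\psi$ on it with $\sum_j\psi\circ f^j=1$. Then $\theta=-\sum_jj\,\psi\circ f^j$ is proper and satisfies $\theta\circ f=\theta+1$. The compact set
$$\Ac\cap\theta^{-1}\big([a,a+\tfrac12]\cup[a+m'+\tfrac32,a+m'+2]\big)$$
meets every orbit of $\Ac\cap W^u(\gamma)\setminus\gamma$ and is disjoint from its first $m'$ iterates. It tends to $\gamma$ as $a\to-\infty$. Let $K_0$ be the union of these sets and of one point in each non-periodic minimal subset of $\Ac$. For $a$ negative enough, $K_0$ is disjoint from $P$ and from its first $m'$ iterates. Choose neighborhoods $K\subset\Omega$ of $K_0$ in $M$ such that $\overline\Omega\cap\Ac$ has the same two properties.

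Consider an orbit of $\Ac\setminus P$. Its $\alpha$-limit set contains a minimal set. If this is some $\gamma\in P$, then by hyperbolicity the closure of the orbit meets $W^u(\gamma)\setminus\gamma$. In all cases this closure meets $K_0$, so the orbit meets the interior of $K$.

The curves of $\Ac$ whose graph over $[0,1]$ is not contained in $\Uc$ form a compact subset of $\Ac\setminus P$. So they visit the interior of $K$ at some time $|j|\le R_0$. If the lemma failed for $R=k$ and $\kappa=\zeta=1/k$, for all large $k$, Lemma \ref{usc} would give a curve of $\Ac$ contradicting the choice of $\Omega$ or of $R_0$.
\end{demo}

\begin{nota}
A potential is \emph{admissible} if it vanishes near the graphs of $P$, $\|V\|_{C^2}\le\varepsilon$ and $\|V\|_\infty\le\zeta$. We put $\varrho(q)=\dist(q,M\setminus\Omega)$ and $\Omega^a=\{\varrho>a\}$, and we fix $s>0$ such that $K\subset\Omega^{5s}$.

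From now on, the constants $C,C_0,C_1,C_2$ do not depend on $m$. The constants $C_*$ may depend on $m$ and on the objects of Lemma \ref{tower}. None of them depends on the admissible potential.
\end{nota}

\subsection{Approximation and closing}

In the two following statements, $m$ is a fixed large integer.

\begin{thm}\label{approx}
For arbitrarily large integers $p$, there exist an admissible $V$ with $\|V\|_{C^2}\le\varepsilon/2$ and $\|V\|_\infty\le\zeta/2$, an integer $Q\ge1$, and a (possibly empty) cycle $\Gamma_0$ of $\Lambda$-Lipschitz curves, with at most $p$ visits to $\Omega^{2s}$, such that
$$\pi[\Gamma_0]=Q\,\pi\hat h,\qquad e_V(\Gamma_0)\le p^{-10}.$$
\end{thm}

\begin{thm}\label{closing}
If such $V$, $Q$ and $\Gamma_0$ exist for a large enough $p$, then there is an admissible potential whose $h$-minimizing measures are periodic.
\end{thm}

Since $\varepsilon$ is arbitrarily small, these theorems and Proposition \ref{open} give $0\in\overline{\Oc_h}$. This proves Theorem \ref{main}.

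For Corollary \ref{cor}, take $V\in\bigcap_{h\in\Q^b}\Oc_h$. Along a hyperbolic minimizing orbit, the Green bundles are the stable and unstable bundles (see \cite{CI,Arn}). This gives the first point. The function $\beta_V$ is affine on the simplex spanned by the $\rho(\gamma_i)$. Suppose that it is affine on a segment whose interior contains $h$. Then the minimizing measures of the two ends combine into the $h$-minimizing one, so the segment lies in the simplex. The dimension of $\partial\beta_V(h)$ is given by the definition of $\Oc_h$.

\section{Proof of the results of Section \ref{s3}}\label{s4}

\subsection{Three elementary constructions}

\begin{defin}
A \emph{process} is a shift-invariant probability measure $\nu$ on the space of $\Lambda$-Lipschitz curves $\R\to M$. We write $A_V(\nu)$, $[\nu]$, $e_V(\nu)$ and $\int W\,d\nu$ for the means, over the time interval $[0,1]$, of the action, the class, the excess and a potential $W$.
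\end{defin}

Minimizing measures are processes. If $[\nu]=\hat h$, then $e_V(\nu)=A_V(\nu)-\beta_V(h)$.

\begin{lemma}\label{move}
Let $\|V\|_{C^2},\|W\|_{C^2}\le1$, and let $x$ be an orbit of $L+V+W$ of speed at most $\Lambda-1$. If $\lambda=\dist(q,x(t))$ is small, we can deform $x$ inside $(t-\frac12,t+\frac12)$, by at most $\lambda$, into a $\Lambda$-Lipschitz curve $x'$ such that $x'(t)=q$ and
$$A_V(x')-A_V(x)\le C_0\lambda^2+C_0\int_{t-1/2}^{t+1/2}|\partial_qW(t',x(t'))|^2dt'.$$
\end{lemma}

\begin{demo}
Push $x$ along a parallel field multiplied by a fixed bump function. Since $x$ is critical for $A_{V+W}$, this action changes by $O(\lambda^2)$. The integral of $W$ changes by at most $\lambda\int|\partial_qW|+C\lambda^2$.
\end{demo}

We say that we \emph{move $x(t)$ to $q$}. This does not change the class. A measurable, shift-invariant rule of moves with disjoint supports transforms a process into a process of the same class.

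Given a finite set $F\subset M$ and $t\in\R$, an \emph{excursion} is the piece of a curve between two consecutive times of $t+\Z$ at which it lies in $F$.

\begin{lemma}\label{lp}
Let $\nu$ be a process, and let $\nu_\infty$ be its restriction to the curves that are never in $F$ at the times of $t+\Z$. There is a process with the same action and class as $\nu$ that is the sum of $\nu_\infty$ and of measures carried by finitely many closed curves. These curves are concatenations of at most $|F|+b+2$ excursions of $\nu$, which can be chosen in any set of full measure. Each of them passes at most once per period through each point of $F$ at the times of $t+\Z$.
\end{lemma}

\begin{demo}
The measure $\nu-\nu_\infty$ induces a finite measure on the excursions, with the same initial and final marginals on $F$. Consider the following $|F|+b+2$ functions of an excursion: its action, the coordinates of its class and, for $q\in F$, the function $1_{\{\text{start}=q\}}-1_{\{\text{end}=q\}}$. They are integrable by Kac's formula. By the Carath\'eodory-Richter theorem \cite{Ri}, a positive measure with at most $|F|+b+2$ atoms gives them the same integrals. This measure is a circulation on a finite directed graph with vertex set $F$. It is therefore a positive combination of simple circuits.
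\end{demo}

Finally, let $Z\subset N$ be closed and $0<a\le a'\le1$. There is a smooth function $\Theta=\Theta_{Z,a,a'}\ge0$, vanishing near $Z$, such that
\begin{equation}\label{theta}
\|\Theta\|_{C^2}\le C,\qquad \min(\dist(\cdot,Z),a')^2-a^2\le\Theta\le Ca'^2 .
\end{equation}
Indeed, take a Whitney partition of unity $(\phi_U)$ of $N\setminus Z$. The balls $U$ have bounded overlap, their diameter is comparable to their distance to $Z$, and $|D^i\phi_U|\le C(\operatorname{diam}U)^{-i}$ for $i\le2$. We sum $C\min(\operatorname{diam}U,a')^2\phi_U$ over the balls of diameter at least $a/C$. We will also use the inequality $|dW|^2\le C\|W\|_{C^2}W$, valid for every $W\ge0$.

\subsection{Concentration on finitely many points}

Let $J$ be a large integer. We put
$$n=J^{3d+3},\qquad p=n^{b+2},\qquad k=22(3d+3)(b+2)+1,$$
$$\eta=J^{-2},\qquad\sigma=J^{-3},\qquad a=J^{-k-1}.$$
Let $F_0\subset M$ be a $\sigma$-dense set with at most $CJ^{3d}$ points. For $0\le j\le kJ$, put $n_j=(j+1)J^{3d+1}$ and $\Omega_j=\Omega^{s+jJ^{-3/2}}$. For large $J$ we have $n_j\le n$ and $\Omega_j\supset\Omega^{2s}$.

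\begin{defin}
The \emph{gap} $g_V(j)$ is the infimum of $e_V(\nu)$ over the processes of class $\hat h$ whose visits to $\Omega_j$ take place in a set of at most $n_j$ points.
\end{defin}

The gap is non-negative and non-increasing in $j$. Moving to $F_0$ all the visits to $\Omega_0$ of an $h$-minimizing measure shows that $g_0(0)\le C\sigma^2<1$.

\begin{lemma}\label{gain}
Let $m$, and then $J$, be large. Let $V$ be admissible, with $\|V\|_{C^2}\le\varepsilon/2$ and $\|V\|_\infty\le\zeta/2$. Let $j<kJ$, and let $g\ge J^{-k}$ be such that $g_V(j)<g$. There is a potential $W$, vanishing near the graphs of $P$, with $\|W\|_{C^2}\le C/m$ and $\|W\|_\infty\le C\sigma^2$, such that
$$g_{V+W}(j)\le g_V(j)-g_V(j+1)+g/J.$$
\end{lemma}

\begin{demo}
Take a process $\nu$ as in the definition of $g_V(j)$, with $e_V(\nu)\le\min(g,g_V(j)+a^2)$. Replace it by the process given by Lemma \ref{lp}, applied at time $0$ to the set of points where it visits $\Omega_j$. Call a curve \emph{cheap} if $e_V(x|_{[-R,R]})\le\eta^2$.

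Let $\mathcal Y$ be the set of restrictions to $[0,m+2]$ of the cheap curves $y$ of $\nu$ with $y(0)\in\Omega_j$. By (T1) each of them is the beginning of an excursion, so $|\mathcal Y|\le n_j+b+2$. Let $Z_1\subset N$ be the union of their graphs.

Let $\mathcal T\subset N$ be the union of the graphs over $[1,m+1]$ of all the cheap $\Lambda$-Lipschitz curves $x$ with $x(0)\in\Omega_{j+1}$. Let $Z_2=\{\dist(\cdot,\mathcal T)\ge\sigma\}$. We define
$$W=\frac{C_1}m\,\Theta,\qquad\Theta=\Theta_{Z_1\cup Z_2,a,\sigma},$$
where $C_1$ is chosen below.

\smallskip
\emph{The potential is small on $\nu$.} Let $y$ be $\Lambda$-Lipschitz, with excess at most $\eta^2$ on $[t-2R,t+2R]$, and suppose that $(t,y(t))\notin Z_2$. After a shift, $t\in[0,m+2]$ and $y$ comes $C\sigma$-close to one of the curves $x$ that define $\mathcal T$. By Lemma \ref{shadow}, $\dist(y(0),x(0))\le C_*\eta$, so $y(0)\in\Omega_j$. This is impossible for $y\in P$, so $W$ vanishes near the graphs of $P$. For a curve of $\nu$, it implies $(t,y(t))\in Z_1$. Markov's inequality then gives
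\begin{equation}\label{onnu}
\int W\,d\nu\le C_*\sigma^2g/\eta^2=C_*g/J^2 .
\end{equation}

\emph{Modification of the new minimizer.} The potential $V+W$ is admissible. Let $\mu$ be $h$-minimizing for it. Comparing with $\nu$ gives $e_V(\mu)\le2g$. By (T1) for $V+W$, the visits of the curves of $\mu$ to $\Omega$ are more than $m+10$ apart.

For $t\in[1,m+1]$, put $F_t=F_0\cup\{y(t):y\in\mathcal Y\}$. We define a process $\mu_t$ by treating each visit of $\mu$ to $\Omega_{j+1}$, shifted to time $0$, as follows:
\begin{itemize}
\item if the curve $x$ is not cheap, we move $x(0)$ to the nearest point of $F_0$;
\item if it is cheap, we move $x(t)$ to the nearest point of $F_t$.
\end{itemize}
No new visit to $\Omega_{j+1}$ is created. A visit of $\mu_t$ to $\Omega_{j+1}\setminus F_0$ is followed, $t$ units of time later, by a passage in $F_t$. So an excursion for $(F_t,t)$ contains at most one such visit, and the curves without excursions contain none. By Lemma \ref{lp}, some process with the same action and class visits $\Omega_{j+1}$ in at most $|F_0|+|F_t|+b+2\le n_{j+1}$ points. Hence
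\begin{equation}\label{mut}
e_V(\mu_t)\ge g_V(j+1).
\end{equation}

\emph{The cost of the moves.} By Lemma \ref{move} and Markov's inequality, the moves of the first kind cost at most $C_*\sigma^2g/\eta^2$ per unit time.

For a move of the second kind, $(t,x(t))$ is in $\mathcal T$, hence at distance at least $\sigma$ from $Z_2$. Suppose that it is $\sigma$-close in $N$ to a point $(t',y(t'))$ of $Z_1$. Then $t'$ is $\sigma$-close to $t+l$, for an integer $|l|\le m+2$. Lemma \ref{shadow} gives $y(l)\in\Omega$, and (T1) gives $l=0$. It follows from (\ref{theta}) that in all cases
$$\dist(x(t),F_t)^2\le C\big(\Theta(t,x(t))+a^2\big).$$
The intervals of length $m+2$ that follow distinct visits are disjoint. So the average over $t\in[1,m+1]$ of the cost of these moves is at most
$$\frac Cm\int\big(\Theta+|\partial_qW|^2\big)d\mu+Ca^2\le\Big(\frac C{C_1}+\frac{CC_1}{m^2}\Big)\int W\,d\mu+Ca^2 .$$
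Take $C_1=2C$ and $m$ large. For some $t$ we get
$$A_V(\mu_t)\le A_{V+W}(\mu)+C_*g/J^2=\beta_{V+W}(h)+C_*g/J^2.$$
Since $g_{V+W}(j)\le A_{V+W}(\nu)-\beta_{V+W}(h)$, the lemma follows from (\ref{onnu}) and (\ref{mut}).
\end{demo}

\subsection{Proof of Theorem \ref{approx}}

We apply Lemma \ref{gain} $k$ times, starting from $V=0$. Suppose that after $l<k$ steps we have $g_V(j_l)<g=(2/J)^l$, with $j_l\le lJ$. Some $j\in[j_l,j_l+J)$ satisfies $g_V(j)-g_V(j+1)<g/J$. The lemma then gives $g_{V+W}(j)<(2/J)^{l+1}$.

The sum of the perturbations has $C^2$ norm at most $kC/m$ and uniform norm at most $kC\sigma^2$. As $k$ depends only on $d$ and $b$, these are less than $\varepsilon/2$ and $\zeta/2$ when $m$, and then $J$, are large. In the end we have a potential $V$ and a process of class $\hat h$ that visits $\Omega^{2s}$ in at most $n$ points, with excess less than $(2/J)^k\le p^{-22}$.

By Lemma \ref{lp}, there are closed curves $\gamma$, each with at most $n$ visits to $\Omega^{2s}$, weights $\lambda_\gamma>0$, and a measure $\nu_\infty$ that does not visit $\Omega^{2s}$, such that
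$$\hat h=[\nu_\infty]+\sum\lambda_\gamma[\gamma],\qquad e_V(\nu_\infty)+\sum\lambda_\gamma e_V(\gamma)\le p^{-22}.$$
By (T2), a unit arc on which $\varpi$ does not vanish is within time $R_0$ of a visit to $K$, or lies in a window of length $2R$ with excess more than $\kappa$. Hence
$$|\pi[\gamma]|\le C_*(n+e_V(\gamma)),\qquad|\pi[\nu_\infty]|\le C_*e_V(\nu_\infty).$$
Discard $\nu_\infty$ and the curves with $e_V(\gamma)>p^{-11}$, whose total weight is at most $p^{-11}$. Then $\pi\hat h$ is within $C_*np^{-11}$ of the convex cone generated by the remaining $\pi[\gamma]$. These are integer vectors of norm at most $C_*n$.

Here we use that $h$ is rational. The point of the cone nearest to $\pi\hat h$ is a positive combination of independent generators $v_i=\pi[\gamma_i]$, $1\le i\le l$, with $0\le l\le b+1$. It is the orthogonal projection of $\pi\hat h$ on their span. The distance is thus
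$$\frac{|v_1\wedge\dots\wedge v_l\wedge\pi\hat h|}{|v_1\wedge\dots\wedge v_l|},$$
which is either $0$ or at least $n^{-b-1}/C_*$. For large $J$, it must be $0$.

Cramer's rule now gives $Q\,\pi\hat h=\sum m_iv_i$, with integers $Q\ge1$ and $0<m_i\le C_*n^b$. Let $\Gamma_0$ consist of $m_i$ copies of each $\gamma_i$. It has at most $C_*n^{b+1}\le p$ visits to $\Omega^{2s}$, and its excess is at most $C_*n^bp^{-11}\le p^{-10}$. \hfill$\square$

\subsection{Selection of an optimal cycle}

We turn to Theorem \ref{closing}. Let $V$, $Q$, $\Gamma_0$ and $p$ be as in its statement. The notation $o(1)$ refers to $p\to\infty$, with $m$ fixed. We put
$$r=p^{-2},\qquad w=p^{-4},\qquad\delta=p^{-5}.$$
Let $Z$ be the union of the graphs of $\Gamma_0$ and of $P$, and let $B=\frac1m\Theta_{Z,\delta,r}$. We write $e'=e_V+\int B\,dt$. This is an excess for $(V+B,\xi_V)$, and $e'(\Gamma_0)\le\delta^2$.

Let $E$ be the set of points where $\Gamma_0$ visits $\Omega^{2s}$. Choose $s'\in[3s,4s]$ such that $|\varrho-s'|\ge s/(4p)$ on $E$, and put $\Omega'=\Omega^{s'}$.

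\begin{defin}
A \emph{cluster} is a connected component of the $w$-neighborhood of $E\cap\Omega'$. It lies in $\Omega'$ and has diameter at most $2pw$.

A curve is \emph{good} if $e'(x|_{[j-R,j+R]})\le8R\delta^2$ for all $j\in\Z$.

A cycle $\Gamma$ is a \emph{competitor} if $e'(\Gamma)<2\delta^2$ and if it visits each cluster as many times as $\Gamma_0$ does.
\end{defin}

The curves of a cycle with $e'<2\delta^2$ are good. Lemmas \ref{shadow} and \ref{tower} apply to good curves and to their shifts.

\begin{lemma}\label{flux}
Every visit of a good curve to $\Omega'$ is within $C_*\delta$ of $E\cap\Omega'$, hence in a cluster. Every $\Lambda$-Lipschitz competitor $\Gamma$ satisfies $\pi[\Gamma]=Q\,\pi\hat h$.
\end{lemma}

\begin{demo}
Let $x$ be good with $x(0)\in\Omega'$. At some $t\in[0,1]$ we have $B(t,x(t))\le8R\delta^2$. By (\ref{theta}), $x(t)$ is within $C_*\delta$ of $y(t)$, where $y$ is a shift of a curve of $\Gamma_0$ or of $P$. By Lemma \ref{shadow}, $\dist(x(0),y(0))\le C_*\delta$. So $y(0)\in E$, and $y(0)\in\Omega'$ by the choice of $s'$.

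For the second claim, let $\chi:M\to[0,1]$ be a Lipschitz function, equal to $1$ on $K$ and supported in $\Omega^{4s}$. Put
$$\Psi(x)=\chi(x(0))\sum_{|j|\le R_0}\frac{\int_{x|_{[j,j+1]}}\varpi}{\max\big(1,\sum_{|i-j|\le R_0}\chi(x(i))\big)}.$$
By (T2), the sum in a denominator is at least $1$ whenever the numerator is not zero. So $\pi[\Gamma]$ is the sum of $\Psi$ over the visits of $\Gamma$ to $\Omega'$, each shifted to time $0$.

As $\varpi$ is closed, $\Psi$ is $C_*$-Lipschitz on $\Lambda$-Lipschitz curves, for the uniform distance on $[-2R_0,2R_0+1]$. Match the visits of $\Gamma$ and $\Gamma_0$ inside each cluster. Lemma \ref{shadow} gives $|\pi[\Gamma]-\pi[\Gamma_0]|\le C_*p(pw+\delta)<1$. Both vectors are integral, so they are equal.
\end{demo}

Let $S\le\delta^2$ be the infimum of $e'$ over the competitors. It need not be attained, because a curve may stay longer and longer near $P$. So we take a minimizing sequence $(\Gamma_l)$. Replacing the arcs between consecutive integer times by minimizers, we may assume that the speeds are at most $\Lambda-1$.

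Index the visits of $\Gamma_l$ to $\Omega'$ by a set $I$, with $|I|\le p$, and shift each of them to time $0$. After extraction, the following pieces over $[0,m+8]$ converge to arcs $y_i$, $i\in I$, which we call the \emph{strands}. We may also assume that the permutation $\tau$ of $I$ that sends a visit to the next one does not depend on $l$.

By (T1), the visits are more than $m+10$ apart. So we can replace these pieces by the strands, and the adjacent unit arcs by minimizers. The new sequence is still a minimizing sequence of competitors. From now on, every $\Gamma_l$ contains the strands.

No modification of the strands inside $(0,m+8)$, even one that exchanges their ends, lowers their total excess. Otherwise we would get a cycle with $e'<S$; it has no new visit by (T1), so it would be a competitor. Hence the strands are orbits of $L+V+B$, and (F3) gives
\begin{equation}\label{graph}
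\dist_{TM}(\dot y_i(t),\dot y_{i'}(t))\le C\dist(y_i(t),y_{i'}(t))\qquad(1\le t\le m+7).
\end{equation}

\begin{nota}
We put $\Delta(t,q)=\min_i\dist(q,y_i(t))$. If $I$ is empty, $\Delta=+\infty$.
\end{nota}

Lemmas \ref{shadow} and \ref{flux}, together with $pw\ll r\ll1/p$, give two facts for a good curve $x$ and $t\in[1,m+7]$:
\begin{equation}\label{near}
x(0)\in\Omega'\ \Rightarrow\ \Delta(t,x(t))<r/2,\qquad\quad\Delta(t,x(t))\le Cr\ \Rightarrow\ x(0)\in\Omega'.
\end{equation}

Fix $t\in[3,m+5]$. Consider the arcs that leave $y_i(t)$ at time $t$, reach $y_{i'}(t)$ at a later time of $t+\Z$, and satisfy $\Delta(t,\cdot)\ge r/2$ at the intermediate times of $t+\Z$. Let $c(i,i')$ be the minimum of $2\delta^2$ and of the infimum of $e'$ over these arcs.

\begin{lemma}\label{dual}
There are numbers $\varphi_i,\psi_i$ such that $\varphi_{i'}-\psi_i\le c(i,i')$ for all $i,i'$, and such that $f_i=\psi_i-\varphi_i$ satisfies
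$$\sum_if_i=-S,\qquad|f_i|\le4\delta^2,\qquad|f_i-f_{i'}|\le C\dist(y_i(t),y_{i'}(t))^2.$$
\end{lemma}

\begin{demo}
Suppose that $\sum_ic(i,\tau'i)<S$ for some permutation $\tau'$. Then the truncation at $2\delta^2$ plays no role, and concatenating almost optimal arcs gives a cycle with $e'<S$. By (\ref{near}), each of its visits to $\Omega'$ occurs $t$ units of time before a junction. By Lemma \ref{shadow}, $t$ units of time before the junction $y_i(t)$, it visits the cluster of $y_i(0)$. So this cycle is a competitor, which is impossible.

By (\ref{near}), the arc of $\Gamma_l$ from $y_i(t)$ to $y_{\tau i}(t)$ is one of those that define $c(i,\tau i)$. Hence $\tau$ is an optimal permutation, $\sum_ic(i,\tau i)=S$, and the excess of this arc tends to $c(i,\tau i)$ as $l\to\infty$.

The extreme doubly stochastic matrices are the permutation matrices. Linear programming duality therefore gives $\varphi,\psi$ with $\varphi_{i'}-\psi_i\le c(i,i')$, and with equality when $i'=\tau i$. Summing the equalities gives $\sum f_i=-S$. Since $0\le c\le2\delta^2$, the oscillation of $\varphi$ is at most $2\delta^2$, and $|f_i|\le4\delta^2$.

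For the last inequality we may assume that $\lambda=\dist(y_i(t),y_{i'}(t))$ is small. Take the two arcs of $\Gamma_l$ that end and start at the junction $i'$, and move $y_{i'}(t)$ to $y_i(t)$. Lemma \ref{move}, with $W=0$, gives in the limit
$$c(\tau^{-1}i',i)+c(i,\tau i')\le c(\tau^{-1}i',i')+c(i',\tau i')+C_0\lambda^2 .$$
Using the dual inequalities on the left and the equalities on the right, we obtain $f_{i'}\le f_i+C_0\lambda^2$.
\end{demo}

\subsection{Construction of the potential}

For $0\le j<m/\delta$, put $t_j=4+j\delta$, and let $f_i^j$ be the numbers given by Lemma \ref{dual} at time $t_j$. Fix a smooth $\chi_0\ge0$, supported in $[-1,1]$, whose integer translates have sum $1$. Put $\chi^j(t)=\chi_0((t-t_j)/\delta)$, so that $\int\chi^j=\delta$.

By (\ref{graph}), two strands are equal or have disjoint graphs over $[1,m+7]$. Moreover, the distance between their graphs over $[t_j-1,t_j+1]$ is at least $\dist(y_i(t_j),y_{i'}(t_j))/C$. Take a Whitney partition $(\phi_U)$ of the complement, in $\R\times M$, of the graphs over $[t_j-1,t_j+1]$. Let $i(U)$ be the index of a graph nearest to $U$. Put $F_j=\sum\phi_Uf^j_{i(U)}$, the sum being over the balls contained in $\{\Delta<r\}$.

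The function $F_j$ is equal to $f_i^j$ near the graph of $y_i$, so it extends smoothly across the graphs. Lemma \ref{dual} gives $|F_j|\le4\delta^2$ and $|D^2F_j|\le C$, hence $|dF_j|\le C\delta$. For $|t-t_j|\le\delta$, if $y_i(t)$ is a point of a strand nearest to $q$, Taylor's formula gives
\begin{equation}\label{Fj}
|F_j(t,q)-f_i^j|\le C\Delta(t,q)^2,\qquad|dF_j(t,q)|\le C\Delta(t,q).
\end{equation}

In the same way, using the graphs over $[0,m+8]$, we sum $\phi_U(t,q)\dist(q,y_{i(U)}(t))^2$ over the balls that meet $\{\Delta\le r\}$, and we multiply by a cut-off function of $t$. We obtain a $C^2$ function $G\ge0$ with $\|G\|_{C^2}\le C$. It vanishes on the strands, is supported in $\{1<t<m+7,\ \Delta\le Cr\}$, and satisfies
$$G\ge\Delta^2\quad\text{on }\{2\le t\le m+6,\ \Delta\le r\}.$$
By (\ref{Fj}) we can fix $C_2\ge1$ such that, for $|t-t_j|\le\delta$ and $i$ as above,
\begin{equation}\label{lower}
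F_j+C_2G\ge f_i^j+2C_0\Delta^2\ \text{ if }\Delta\le r,\qquad F_j+C_2G\ge0\ \text{ if }\Delta\ge r/4 .
\end{equation}
We define
$$W=\frac1m\Big(\sum_j\chi^jF_j+(C_2+1)G\Big).$$
By (\ref{near}) and (T1), the translates of its support by integer times are pairwise disjoint. They avoid $P$, and they meet $\Gamma_l$ only along the strands. So $W$ defines a potential on $N$. The estimates above give
\begin{equation}\label{W}
\|W\|_{C^2}\le C/m,\qquad\|W\|_\infty\le Cr^2,\qquad|\partial_qW|^2\le CG/m^2 .
\end{equation}
Thus $V'=V+B+W$ is admissible when $m$ and $p$ are large. The strands are orbits of $L+V'$, because $\partial_qW$ vanishes on them.

\begin{lemma}\label{upper}
If $\mu$ is $h$-minimizing for $L+V'$, then $e'(\mu)+\int W\,d\mu\le0$.
\end{lemma}

\begin{demo}
The left-hand side equals $\beta_{V'}(h)-\xi_V\cdot\hat h=(\xi_{V'}-\xi_V)\cdot\hat h$. By (P1), $\xi_{V'}-\xi_V$ vanishes on the kernel of $\pi$. So Lemma \ref{flux} gives
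$$Q\,(\xi_{V'}-\xi_V)\cdot\hat h=(\xi_{V'}-\xi_V)\cdot[\Gamma_l]\le A_{V'}(\Gamma_l)-\xi_V\cdot[\Gamma_l]=e'(\Gamma_l)+\frac\delta m\sum_{i,j}f_i^j .$$
The last expression is $e'(\Gamma_l)-S$, which tends to $0$.
\end{demo}

\subsection{Proof of Theorem \ref{closing}}

Let $\mu$ be $h$-minimizing for $L+V'$, and let $\E$ denote the mean with respect to $\mu$. Along a curve $x$ of $\mu$, we write $\Delta(t)$, $G(t)$, $F_j(t)$ for the values at $(t,x(t))\in\R\times M$. Put $\mathcal G=\E\int_\R G(t)\,dt$. We will prove that $\mathcal G=0$.

\begin{lemma}\label{speed}
Let $x$ be a curve of $\mu$ with $\Delta(t_j)<r/2$. Let $|t-t_j|\le\delta$, and let $y_i(t)$ be a point of a strand nearest to $x(t)$. Then
$$\dist(x(t_j),y_i(t_j))^2\le2\Delta(t)^2+o(1)\int_{t_j-1}^{t_j+1}G .$$
\end{lemma}

\begin{demo}
Denote the integral by $\mathcal G_x$, and let $\vartheta$ be the distance in $TM$ between $x$ and $y_i$ at time $t$. Then $\dist(x(t_j),y_i(t_j))\le\Delta(t)+C\delta\vartheta$. So we must show that $\delta^2\vartheta^2\le o(1)\,\mathcal G_x$.

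If $\Delta$ reaches $r$ on $[t_j-1,t_j+1]$, then $\mathcal G_x\ge r^3/C$. As $\vartheta\le C$ and $\delta^2=o(r^3)$, we are done.

Otherwise $\int\Delta^2\le\mathcal G_x$ on this interval. In a subinterval of small fixed length, one strand $y_{i'}$ is the nearest on a set of measure at least $1/(Cp)$. So there are two times, at least $1/(Cp)$ apart, at which $\dist(x,y_{i'})^2\le Cp\,\mathcal G_x$. Both curves are orbits of $L+V'$. Over a short time, the velocity of an orbit of bounded speed is a Lipschitz function of its two ends, with constant $C$ divided by the duration. Hence $x$ and $y_{i'}$ are $C(p^3\mathcal G_x)^{1/2}$-close in $TM$ on $[t_j-1,t_j+1]$.

Now $\dist(y_i(t),y_{i'}(t))\le2\dist(x(t),y_{i'}(t))$, so (\ref{graph}) gives $\vartheta^2\le Cp^3\mathcal G_x$. We conclude because $\delta^2p^3=o(1)$.
\end{demo}

For each $j$, we build a process $\mu_j$ by applying the following rule to all the shifts of the curves of $\mu$. If $\Delta(t_j)\ge r/2$, we do nothing. If $\Delta(t_j)<r/2$, we choose a time $t$ that minimizes $F_j+C_2G$ on $[t_j-\delta,t_j+\delta]$, and a strand $y_i$ nearest to $x$ at this time. We move $x(t_j)$ to $y_i(t_j)$ and give this passage the label $i$. Let $X_j=f_i^j$ in this second case, and $X_j=0$ in the first.

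Between two consecutive labelled passages $i$ and $i'$, a curve of $\mu_j$ has excess $e'\ge c(i,i')\ge\varphi_{i'}-\psi_i$. By stationarity,
$$\mathcal E_j:=e'(\mu_j)+\E X_j\ge0 .$$
If $\mathcal E_j=0$, then almost all these arcs have $e'\le2\delta^2$, and almost all the curves without labelled passages have $e'=0$.

On the other hand, Lemmas \ref{move} and \ref{speed} and the inequalities (\ref{lower}) and (\ref{W}) give
$$\mathcal E_j\le e'(\mu)+\frac1\delta\,\E\int\chi^j\,(F_j+C_2G)\,dt+\Big(\frac C{m^2}+o(1)\Big)\mathcal G .$$
We average over the $m/\delta$ values of $j$ and use $\sum_j\chi^j\le1$:
$$\frac\delta m\sum_j\mathcal E_j+\Big(\frac1m-\frac C{m^2}-o(1)\Big)\mathcal G\ \le\ e'(\mu)+\int W\,d\mu .$$
The right-hand side is non-positive by Lemma \ref{upper}. When $m$, and then $p$, are large, we conclude that $\mathcal G=0$ and that all the $\mathcal E_j$ vanish.

Since $\mathcal G=0$, almost every curve of $\mu$ with $\Delta(t_0)<r/2$ coincides with a strand near $t_0$. In particular $\mu_0=\mu$. Since $\mathcal E_0=0$, almost every curve of $\mu$ is good. By (\ref{near}), almost every curve with $x(0)\in K$ is therefore one of the finitely many orbits that extend the strands. By Poincar\'e recurrence, the part of $\mu$ that visits $K$ is carried by finitely many periodic orbits.

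By (T2) for $V'$, the curves of $\mu$ that never visit $K$ have their graph in $\Uc$. By (P2), they belong to $P$. So $\mu$ is periodic. This proves Theorem \ref{closing}, and with it Theorem \ref{main}. \hfill$\square$

\end{document}
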